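\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diff}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{Stable Matching as a Transport Limit:\\
{\large Uniqueness and Sharp Rates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Echenique, Root, and Sandomirskiy showed that, under aligned preferences, a planner with inequality parameter $\alpha>0$ selects an approximately stable matching. We strengthen this to a statement about outcomes. Under a twist condition, and in any dimension, the stable matching is unique and the planner's solutions converge to it as $\alpha\to+\infty$. In spatial markets whose excess demand has bounded variation, utilities converge at rate $1/\alpha$ and partners at rate $1/\sqrt{\alpha}$, up to a logarithm that is absent when the two sides are separated. The first exponent is optimal in every dimension, and the second in every dimension above one.
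\end{abstract}

\section{Introduction}

A matching can be chosen because no pair wants to leave it, or because it maximizes a welfare objective. Echenique, Root, and Sandomirskiy (2024), henceforth ERS, connect the two criteria in markets where both partners receive the same utility $U(x,y)$. Their main theorem shows that a matching $\pi_\alpha$ maximizing the average of $\exp(\alpha U)$, with $\alpha>0$, is $(\ln 2/\alpha)$-stable. Every accumulation point as $\alpha\to+\infty$ is therefore stable.

This result bounds the gain from blocking. It does not say whether $\pi_\alpha$ converges, which stable matchings can be reached, or how close an agent's outcome is to her stable one. We address these three questions.

We first show that there is only one stable matching, that it is given by a map, and that $\pi_\alpha$ converges to it (Theorem~\ref{th_unique}). This holds in any dimension, for any potential satisfying a twist condition. One side of the market must put no mass on hypersurfaces, and the other side is arbitrary. ERS obtain uniqueness for distance-based preferences on the line, when excess demand changes sign finitely often.

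We then find the speed of convergence in the spatial market $U(x,y)=-|x-y|$ on $\R^d$ (Theorem~\ref{th_rate}). When excess demand has bounded variation, the average error in utilities is of order $1/\alpha$, and the average error in partners is of order $1/\sqrt\alpha$. A logarithmic factor enters our bounds when $d\ge2$ and the two sides touch.

The exponents are sharp (Proposition~\ref{pr_sharp}). Moreover, the rate for utilities cannot be deduced from approximate stability. For $d\geq2$, an $\varepsilon$-stable matching can misstate the stable utilities by an amount of order $\sqrt\varepsilon$, so the guarantee of ERS alone yields at best $1/\sqrt\alpha$.

\paragraph{Related literature.}
Existence of stable matchings of distributions is due to Greinecker and Kah (2021). Uniqueness is known in several settings with discrete structure: two point sets (Holroyd, Pemantle, Peres, and Schramm, 2009), Lebesgue measure and a point set (Hoffman, Holroyd, and Peres, 2006), and a continuum of students with finitely many schools (Azevedo and Leshno, 2016). Haji-Mirsadeghi and Khezeli (2016) treat more general measures, but impose an upper bound on the density of the matching. Klumpp (2009) compares stability with and without transfers on the line. For point sets, Holroyd, Janson, and W\"astlund (2022) and Ottolini and Steinerberger (2023) identify the stable matching with the limit of very concave transport. We know of no earlier rate of convergence for this limit in a continuum market.

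Our proofs borrow from several areas. The twist condition and the use of cones to rule out ties come from $L^\infty$ transport (Champion, De Pascale, and Juutinen, 2008; Jylh\"a, 2015; Brizzi, De Pascale, and Kausamo, 2023). The last step of the uniqueness proof adapts the decomposition lemma of finite matching theory (Knuth, 1976). Comparing one solution with random translates of another is the method of Kruzhkov (1970) and Kuznetsov (1976). Comparing dual potentials through the level sets of their difference underlies the $L^1$ contraction of Jacobs, Kim, and Tong (2020). Lemma~\ref{lm_shift} is a measure contraction estimate in the spirit of Ohta (2007), and the second-order bound in Lemma~\ref{lm_dual} was suggested by the error analysis of Nochetto, Savar\'e, and Verdi (2000).

\section{Motivation}\label{sec_motivation}

Let riders be uniform on $[0,2]\cup[6,8]$ and drivers uniform on $[3,5]\cup[9,11]$, and let everyone prefer a closer partner. The stable matching consists of the couples
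\begin{equation}\label{eq_example}
(2-z,3+z),\quad(6+z,5-z),\quad(8-z,9+z),\quad(1-z,10+z),\qquad z\in[0,1].
\end{equation}
The first three families have lengths between $1$ and $3$. The riders in $[0,1]$ are left with drivers at distance at least $9$.

A planner with a large finite $\alpha$ does something different. By breaking one couple of length about $3$ and one long couple, she can form two couples of length about $3$. She keeps doing so until a mass of order $1/\alpha$ has been reassigned. Some riders thereby gain at least $4$ units of utility, although no pair can gain more than $\ln2/\alpha$ by blocking.

Thus the two outcomes need not be close agent by agent, and the relevant question is how many agents are affected. In general markets, a reassigned agent displaces another, who displaces a third, and errors could build up along such chains. Theorem~\ref{th_rate} shows that, for utilities, this example is essentially the worst case.

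\section{Stability and uniqueness}

Types belong to an open set $X\subset\R^d$ and a complete separable metric space $Y$, and have distributions $\mu$ and $\nu$. The potential $U\colon X\times Y\to\R$ is bounded and continuous. A \textbf{matching} is a distribution $\pi$ on $X\times Y$ with marginals $\mu$ and $\nu$. It is \textbf{Monge} if it is concentrated on the graph of a Borel map $T\colon X\to Y$. It is $\varepsilon$-\textbf{stable} if
\begin{equation}\label{eq_stable}
U(x_1,y_2)\le\max\{U(x_1,y_1),\,U(x_2,y_2)\}+\varepsilon
\end{equation}
for all $(x_1,y_1),(x_2,y_2)\in\supp\pi$, and \textbf{stable} if this holds with $\varepsilon=0$. For continuous $U$, ERS show that this agrees with their almost-everywhere definition.

For $\alpha>0$, let $\pi_\alpha$ be any matching that maximizes $\int e^{\alpha U}\diff\pi$. Equivalently, it minimizes the Atkinson index of ERS. We use two of their results: $\pi_\alpha$ is $(\ln2/\alpha)$-stable (their Theorem~1), and a stable matching exists (their Corollary~1).

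\begin{assumption}[Twist]\label{as_twist}
There is an open set $\Omega\subset X\times Y$, of full measure under every matching, on which $\nabla_xU$ exists, is continuous, and does not vanish. For each $x$, the map
\[
y\mapsto\Big(U(x,y),\ \frac{\nabla_xU(x,y)}{|\nabla_xU(x,y)|}\Big)
\]
is injective on $\{y:(x,y)\in\Omega\}$.
\end{assumption}

The assumption holds for $U=x\cdot y$ on bounded subsets of the positive orthant. It also holds for $U=-|x-y|$ when $\mu$ and $\nu$ are mutually singular, with $\Omega=\{x\ne y\}$.

Call a subset of $\R^d$ \textbf{small} if countably many Lipschitz hypersurfaces cover it. Small sets are Lebesgue null. For $d=1$ they are the countable sets.

\begin{theorem}\label{th_unique}
Suppose that Assumption~\ref{as_twist} holds and that $\mu$ gives no mass to small sets. Then there is exactly one stable matching $\pi_\infty$, and it is Monge. Every sequence of $\varepsilon_n$-stable matchings with $\varepsilon_n\to0$ converges weakly to $\pi_\infty$. In particular,
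\[
\pi_\alpha\to\pi_\infty\qquad\text{as }\alpha\to+\infty.
\]
\end{theorem}

In these markets, then, a matching is stable \emph{if and only if} it is the limit of the planner's solutions. Neither hypothesis can be dropped. If $U$ depends only on $x$, every matching is stable. The same is true in a planar spatial market with two schools whose students all live on the perpendicular bisector.

The proof, in Appendix~\ref{app_unique}, shows that almost no agent on the $X$ side is indifferent between her partners in two stable matchings. An agent who strictly prefers one of them then starts a chain of agents with strictly increasing utilities. Such chains are incompatible with conservation of mass.

\section{Spatial matching}

From now on $U(x,y)=-|x-y|$, and $\mu$ and $\nu$ are supported in a subset of $\R^d$ of diameter at most $R$. Write $(\mu-\nu)^\pm$ for the positive and negative parts of excess demand, and $\mu\wedge\nu$ for the common mass.

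\begin{corollary}\label{cor_spatial}
Every stable matching, and every $\pi_\alpha$, matches $\mu\wedge\nu$ along the diagonal $\{x=y\}$. If $(\mu-\nu)^+$ gives no mass to small sets, then the stable matching $\pi_\infty$ is unique, its off-diagonal part is Monge, and $\pi_\alpha\to\pi_\infty$.
\end{corollary}

On the line, it is enough that $\mu$ be non-atomic. In any dimension, the corollary covers both finitely many schools and a continuum of drivers.

\subsection{Rates of convergence}

Suppose that $\mu-\nu$ has a density of bounded variation. Write this density as $f-g$, where $f,g\ge0$ and $fg=0$, and let
\[
V=|D(f-g)|(\R^d)
\]
be the total variation of its gradient. We assume $\mu\neq\nu$, so $V>0$. The densities may vanish, jump, or be unbounded. Let $\Delta\ge0$ be the distance between the supports of $f$ and $g$.

The common mass is treated identically by both matchings, so we discard it and regard $\pi_\alpha$ and $\pi_\infty$ as matchings of $f$ and $g$. Applying Corollary~\ref{cor_spatial} to each side, $x$ has a stable partner $Tx$ and $y$ has a stable partner $Sy$. The errors in \textbf{utilities} and in \textbf{partners} are
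\begin{align*}
E_\alpha&=\int\Big(|U(x,y)-U(x,Tx)|+|U(x,y)-U(Sy,y)|\Big)\diff\pi_\alpha(x,y),\\
P_\alpha&=\int|y-Tx|\diff\pi_\alpha(x,y).
\end{align*}
Let $\eta_\alpha$ be the smallest of the following quantities that applies:
\[
\frac V\alpha\quad\text{if }d=1,\qquad\quad
\frac{V+1/\Delta}{\alpha}\quad\text{if }\Delta>0,\qquad\quad
\frac V\alpha\ln\Big(e+\frac\alpha V\Big)\quad\text{in general}.
\]

\begin{theorem}\label{th_rate}
There is a constant $C$, depending only on $d$, such that for every $\alpha>0$:
\begin{enumerate}
\item For every utility level, the agents whose utilities under $\pi_\alpha$ and $\pi_\infty$ lie on opposite sides of that level have mass at most $C\eta_\alpha$. Moreover,
\[
E_\alpha\le CR\,\eta_\alpha .
\]
\item The error in partners satisfies
\[
P_\alpha\le CR\sqrt{VE_\alpha}.
\]
\end{enumerate}
\end{theorem}

By part~1, the distribution functions of utility under the two matchings differ by at most $C\eta_\alpha$ at every point. When $\Delta>0$, the theorem gives $E_\alpha=O(1/\alpha)$ and $P_\alpha=O(1/\sqrt\alpha)$. Neither bound can be improved.

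\begin{proposition}\label{pr_sharp}
In each of the following statements, $V$, $R$, and $1/\Delta$ are bounded, and $c>0$, by constants depending only on $d$.
\begin{enumerate}
\item For $d\ge1$, there is a single market with $E_\alpha\ge1/(8\alpha)$ for all $\alpha\ge1$.
\item For $d\ge2$ and every large $\alpha$, there is a market with $P_\alpha\ge c/\sqrt\alpha$.
\item For $d\ge2$ and every small $\varepsilon$, there is a market with an $\varepsilon$-stable matching whose error in utilities is at least $c\sqrt\varepsilon$.
\end{enumerate}
\end{proposition}

Because of part~3, the proof of Theorem~\ref{th_rate} has to use the optimality of $\pi_\alpha$. We build dual variables for the planner's problem out of the stable matching. They are feasible, and they satisfy complementary slackness up to an average relative error of order $\eta_\alpha$. We then compare them with the true dual variables, translated by a random vector of size $1/\alpha$. Appendix~\ref{app_rate} gives the details.

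\subsection{Discussion}

For large $\alpha$, the planner's problem approximates the stable welfare distribution to first order in $1/\alpha$. It is less informative about who is matched with whom. In the market of Proposition~\ref{pr_sharp}(2), one small discrepancy passes through a long queue of agents, changing each one's partner while barely changing her utility.

Two questions remain open. We have not shown that the logarithm in $\eta_\alpha$ is necessary when $d\ge2$ and $\Delta=0$, so in that case our rates are optimal only up to a logarithmic factor. We also give no rate for general potentials, or for populations outside the class of Theorem~\ref{th_rate}. Finally, our results concern the stability part of the theorem of ERS and leave its conclusions for $\alpha\le0$ as they are.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}
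\item Ambrosio, L., N. Fusco, and D. Pallara (2000). \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press.
\item Azevedo, E., and J. Leshno (2016). A supply and demand framework for two-sided matching markets. \emph{J. Polit. Econ.} 124.
\item Brizzi, C., L. De Pascale, and A. Kausamo (2023). $L^\infty$-optimal transport for a class of strictly quasiconvex cost functions. \emph{J. Math. Anal. Appl.}; arXiv:2104.08074.
\item Champion, T., L. De Pascale, and P. Juutinen (2008). The $\infty$-Wasserstein distance: local solutions and existence of optimal transport maps. \emph{SIAM J. Math. Anal.} 40.
\item Echenique, F., J. Root, and F. Sandomirskiy (2024). Stable matching as transport: a welfarist perspective on market design. arXiv:2402.13378.
\item Gangbo, W., and R. McCann (1996). The geometry of optimal transportation. \emph{Acta Math.} 177.
\item Greinecker, M., and C. Kah (2021). Pairwise stable matching in large economies. \emph{Econometrica} 89.
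\item Haji-Mirsadeghi, M.-O., and A. Khezeli (2016). Stable transports between stationary random measures. \emph{Electron. J. Probab.} 21.
\item Hoffman, C., A. Holroyd, and Y. Peres (2006). A stable marriage of Poisson and Lebesgue. \emph{Ann. Probab.} 34.
\item Holroyd, A., S. Janson, and J. W\"astlund (2022). Minimal matchings of point processes. \emph{Probab. Theory Related Fields} 184.
\item Holroyd, A., R. Pemantle, Y. Peres, and O. Schramm (2009). Poisson matching. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 45.
\item Jacobs, M., I. Kim, and J. Tong (2020). The $L^1$-contraction principle in optimal transport. arXiv:2006.09557.
\item Jylh\"a, H. (2015). The $L^\infty$ optimal transport: infinite cyclical monotonicity and the existence of optimal transport maps. \emph{Calc. Var. PDE} 52.
\item Klumpp, T. (2009). Two-sided matching with spatially differentiated agents. \emph{J. Math. Econ.} 45.
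\item Knuth, D. (1976). \emph{Mariages stables}. Presses de l'Universit\'e de Montr\'eal.
\item Kruzhkov, S. (1970). First order quasilinear equations in several independent variables. \emph{Math. USSR Sb.} 10.
\item Kuznetsov, N. (1976). Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation. \emph{USSR Comput. Math. Math. Phys.} 16.
\item Nochetto, R., G. Savar\'e, and C. Verdi (2000). A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations. \emph{Comm. Pure Appl. Math.} 53.
\item Ohta, S. (2007). On the measure contraction property of metric measure spaces. \emph{Comment. Math. Helv.} 82.
\item Ottolini, A., and S. Steinerberger (2023). Greedy matching in optimal transport with concave cost. arXiv:2307.03140.
\item Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.
\end{list}}

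\appendix
\section{Proofs}

\subsection{Proofs of Theorem~\ref{th_unique} and Corollary~\ref{cor_spatial}}\label{app_unique}

Call a set of couples \emph{stable} if any two of its points satisfy \eqref{eq_stable} with $\varepsilon=0$. We use the following standard fact. If the differences of points of $A\subset\R^d$ avoid a nonempty open cone, then $A$ lies in a Lipschitz hypersurface.

\begin{lemma}\label{lm_ties}
Let $\Gamma,\Gamma'\subset\Omega$ be stable sets. There is a small set $N$ such that, whenever $x\notin N$, $(x,y)\in\Gamma$, $(x,y')\in\Gamma'$, and $y\ne y'$:
\begin{enumerate}
\item[(a)] $U(x,y)\ne U(x,y')$;
\item[(b)] if $U(x,y)>U(x,y')$, then $U(x',y)>U(x,y)$ for every $(x',y)\in\Gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a triple $(x,y,y')$ that violates (a) or (b). We find a neighborhood of it and an open cone $\mathcal C$ such that $x_2-x_1\notin\mathcal C$ for any two triples $(x_i,y_i,y_i')$ in the neighborhood that violate the same assertion. Countably many such neighborhoods cover all violating triples, so this proves the lemma.

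Suppose (a) is violated. By Assumption~\ref{as_twist}, the normalized gradients $n$ and $n'$ at $(x,y)$ and $(x,y')$ differ. Then $z=n-n'$ satisfies $n\cdot z>0>n'\cdot z$. Take a narrow cone $\mathcal C$ around $z$ and a small neighborhood. By the mean value theorem, $x_2-x_1\in\mathcal C$ implies
\[
U(x_2,y_1)>U(x_1,y_1)\qquad\text{and}\qquad U(x_1,y_2')>U(x_2,y_2').
\]
Put $t_i=U(x_i,y_i)=U(x_i,y_i')$. If $t_1\ge t_2$, the first inequality contradicts the stability of $\Gamma$. If $t_2\ge t_1$, the second contradicts the stability of $\Gamma'$.

Suppose (b) is violated. Take a narrow cone $\mathcal C$ around $\nabla_xU(x,y)$. In a small neighborhood, $x_2-x_1\in\mathcal C$ implies
\[
U(x_2,y_1)>U(x_1,y_1)>U(x_2,y_2').
\]
Since the first triple violates (b), there is $(x_1',y_1)\in\Gamma'$ with $U(x_1',y_1)\le U(x_1,y_1)$. The couples $(x_2,y_2')$ and $(x_1',y_1)$ then contradict the stability of $\Gamma'$.
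\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_unique}]
Let $\pi$ be stable, and apply Lemma~\ref{lm_ties} with $\Gamma=\Gamma'=\Omega\cap\supp\pi$. Suppose that some $x\notin N$ has two partners $y\neq y'$ in $\Gamma$. By (a), we may assume $U(x,y)>U(x,y')$. Then (b) with $x'=x$ is a contradiction. Hence $\pi$ is Monge.

Now let $\pi,\pi'$ be stable, with maps $T,T'$, and let $\Gamma,\Gamma'$ be their supports intersected with $\Omega$. Remove a $\mu$-null set so that the two graphs lie in $\Gamma$ and $\Gamma'$, and so that the conclusions of Lemma~\ref{lm_ties} hold for both orders of these sets. Put $a(x)=U(x,Tx)$ and $a'(x)=U(x,T'x)$.

Suppose that $D=\{T\ne T'\}$ has positive measure. By (a), $a\ne a'$ on $D$. After exchanging the two matchings if necessary, $D_+=\{x\in D:a(x)>a'(x)\}$ has positive measure. The restriction of $\mu$ to $D$ has the same image under $T$ and $T'$. By gluing, there are random types $x$ and $x'$, each with law $\mu(\cdot\mid D)$, such that $Tx=T'x'=:y$.

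If $x\in D_+$, then (b) gives $U(x',y)>a(x)$. The stability of $\pi$ gives $U(x',y)\le\max\{a(x),a(x')\}$. Therefore
\[
a(x')\ge U(x',y)=a'(x')>a(x),
\]
and $x'\in D_+$ by (a). Since $x$ and $x'$ have the same law, the events $\{x\in D_+\}$ and $\{x'\in D_+\}$ coincide almost surely. But then $\E[a(x');\,x'\in D_+]>\E[a(x);\,x\in D_+]$, which is impossible. So $\pi=\pi'$.

Finally, each point in the support of a weak limit of measures is a limit of points in their supports. By continuity of $U$, a weak limit of $\varepsilon_n$-stable matchings with $\varepsilon_n\to0$ is therefore stable. The set of matchings is weakly compact, so uniqueness implies convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_spatial}]
The first claim follows from the argument of Gangbo and McCann (1996), which ERS use on the line. Suppose the support contains $(x,z)$ and $(z,y)$, with lengths $a,b>0$. Then $(z,z)$ blocks. Also,
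\[
1+e^{-\alpha|x-y|}\ge1+e^{-\alpha(a+b)}>e^{-\alpha a}+e^{-\alpha b},
\]
which contradicts the cyclical monotonicity of $\supp\pi_\alpha$. So in both cases the off-diagonal part of the support has disjoint projections. The marginals of the off-diagonal part are thus mutually singular, and must equal $(\mu-\nu)^\pm$.

Stability and optimality pass to this part. After normalizing its mass, apply Theorem~\ref{th_unique} with $X$ a large open ball, $Y$ its closure, and $\Omega=\{x\ne y\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th_rate}}\label{app_rate}

We identify densities with measures. Write $\lambda=1/\alpha$ and $K(x,y)=e^{-\alpha|x-y|}$. Let $\pi=\pi_\infty$ and $\pi'=\pi_\alpha$ be the two matchings of $f$ and $g$. Let $m\le1$ be their total mass, and put $\Gamma=\supp\pi$. A couple $(x,y)$ has length $\ell=|y-x|$ and direction $v=(y-x)/\ell$. Stability says that
\begin{equation}\label{eq_S}
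|x_1-y_2|\ge\min\{\ell_1,\ell_2\}\qquad\text{for }(x_1,y_1),(x_2,y_2)\in\Gamma.
\end{equation}
Fix Borel sets $X_0,Y_0$ of full $f$- and $g$-measure on which $(x,Tx)\in\Gamma$ and $(Sy,y)\in\Gamma$. On these sets put $r(x)=|Tx-x|$ and $s(y)=|Sy-y|$. The letters $C$ and $c$ denote positive constants depending only on $d$.

Write $|DF|$ for $|DF|(\R^d)$. We use three standard facts about functions of bounded variation (Ambrosio, Fusco, and Pallara, 2000, Chapter~3). The coarea formula gives $|Df|+|Dg|=V$. Mollification does not increase $|DF|$. Finally, for a Gaussian vector $h\sim\mathcal N(0,\delta^2I)$,
\begin{equation}\label{eq_BV}
\E\|F(\cdot+h)-F\|_1\le\delta\,|DF|.
\end{equation}
The last bound follows, for smooth $F$, from $\|F(\cdot+h)-F\|_1\le\int|h\cdot\nabla F|$.

\begin{lemma}\label{lm_short}
Every matching $\gamma$ of $f$ and $g$ satisfies $\gamma(\ell\le t)\le2tV$ for all $t>0$.
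\end{lemma}

\begin{proof}
Let $\omega$ be the density of $\mathcal N(0,t^2I)$. If $|x-y|\le t$, then $\int\min\{\omega(z-x),\omega(z-y)\}\diff z\ge1/2$. Integrating against $\gamma$, and using $\min\{f,g\}=0$ and \eqref{eq_BV},
\[
\tfrac12\gamma(\ell\le t)\le\int\min\{\omega*f,\omega*g\}\le\|\omega*f-f\|_1+\|\omega*g-g\|_1\le tV.\qedhere
\]
\end{proof}

Define the concave increasing functions
\[
I(\tau)=\int\min\{1,\tau/\ell\}\diff\pi,\qquad\eta(\tau)=\tau V+(d-1)I(\tau).
\]
We have $I(\lambda)\le\lambda/\Delta$ when $\Delta>0$. In general, Lemma~\ref{lm_short} gives
\[
I(\lambda)=\int_\lambda^\infty\frac{\lambda}{t^2}\,\pi(\ell\le t)\diff t\le\int_\lambda^\infty\frac\lambda{t^2}\min\{1,2tV\}\diff t\le4\lambda V\ln\Big(e+\frac1{\lambda V}\Big).
\]
Hence $\eta(\lambda)\le C\eta_\alpha$, and it suffices to prove part~1 with $\eta(\lambda)$ in place of $\eta_\alpha$.

The next lemma says that moving each agent a short distance toward her stable partner barely changes the population.

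\begin{lemma}\label{lm_shift}
For every $\sigma>0$ and every Borel set $N\subset\R^d$,
\[
\pi(\ell>\sigma,\ x+\sigma v\in N)\le f(N)+\sigma|Df|+(d-1)I(\sigma).
\]
The same bound holds with $y-\sigma v$ and $g$ in place of $x+\sigma v$ and $f$.
\end{lemma}

\begin{proof}
Put $J_\sigma=(1-\sigma/\ell)^{d-1}$ on $\{\ell>\sigma\}$. Since $1-J_\sigma\le(d-1)\sigma/\ell$, it suffices to show that
\begin{equation}\label{eq_shift}
\int_{\{\ell>\sigma\}}\zeta(x+\sigma v)\,J_\sigma\diff\pi\le\int\zeta f+\sigma|Df|
\end{equation}
for continuous $\zeta\colon\R^d\to[0,1]$. The bound then extends to $\zeta=\one_N$ by regularity of measures.

Approximate $g$ weakly by finitely supported measures of mass $m$ in a fixed ball. Weak limits of their stable matchings with $f$ are stable, so these matchings converge to $\pi$ by uniqueness. The integrand in \eqref{eq_shift}, extended by zero, is nonnegative and lower semicontinuous. We may therefore assume that the second marginal is finitely supported. By Theorem~\ref{th_unique}, the stable matching is still Monge, so $\ell$, $v$, and $J_t$ are functions of $x\in X_0$.

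Let $Z_t=\{x\in X_0:\ell>t\}$ and $\Phi_t(x)=x+tv$. We claim that $\Phi_t$ is injective on $Z_t$. Suppose that $\Phi_t(x_1)=\Phi_t(x_2)=z$ and $\ell_1\le\ell_2$. By \eqref{eq_S},
\[
\ell_1\le|x_2-y_1|\le|x_2-z|+|z-y_1|=t+(\ell_1-t).
\]
Equality in the triangle inequality forces $v_2=v_1$, and so $x_2=x_1$.

On the set of agents who share a partner, $\Phi_t$ is a radial map with Jacobian $J_t$. Changing variables on each such set, we get
\begin{equation}\label{eq_jac}
\int_{Z_t}F(\Phi_t(x))\,J_t\diff x\le\int F\qquad\text{for Borel }F\ge0.
\end{equation}
For $t\le\sigma$ we have $Z_\sigma\subset Z_t$ and $J_\sigma\le J_t$. So, for smooth $F$,
\[
\int_{Z_\sigma}|F\circ\Phi_\sigma-F|\,J_\sigma\diff x\le\int_0^\sigma\!\int_{Z_t}|\nabla F|(\Phi_t(x))\,J_t\diff x\diff t\le\sigma|DF|.
\]
By mollification and \eqref{eq_jac}, the left side is at most $\sigma|Df|$ for $F=f$. The left side of \eqref{eq_shift} equals $\int_{Z_\sigma}(\zeta\circ\Phi_\sigma)J_\sigma f\diff x$. Replacing $f$ by $f\circ\Phi_\sigma$ changes it by at most $\sigma|Df|$. Then \eqref{eq_jac} with $F=\zeta f$ gives \eqref{eq_shift}.
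\end{proof}

We now construct the approximate dual variables.

\begin{lemma}\label{lm_dual}
There are continuous functions $\tilde u,\tilde w\colon\R^d\to[0,\infty)$ such that:
\begin{enumerate}
\item[(a)] $\tilde u(x)+\tilde w(y)\ge K(x,y)$ for all $x,y\in\R^d$;
\item[(b)] $\tilde u(x)\le K(x,y)$ and $\tilde w(y)\le K(x,y)$ for $(x,y)\in\Gamma$;
\item[(c)] the relative slack $G(x,y)=\dfrac{\tilde u(x)+\tilde w(y)}{K(x,y)}-1$ satisfies $\int G\diff\pi\le6\eta(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge0$, let
\[
p_t(x)=\min_{(x_1,y_1)\in\Gamma}\big\{|x-x_1|+(t-\ell_1)^+\big\},\qquad
q_t(y)=\min_{(x_2,y_2)\in\Gamma}\big\{|y-y_2|+(t-\ell_2)^+\big\},
\]
and put
\[
\tilde u(x)=\alpha^2\int_0^\infty e^{-\alpha t}p_t(x)\diff t,\qquad\tilde w(y)=\alpha^2\int_0^\infty e^{-\alpha t}q_t(y)\diff t.
\]
By \eqref{eq_S}, $(t-\ell_1)^++(t-\ell_2)^+\ge t-|x_1-y_2|$. The triangle inequality then gives $p_t(x)+q_t(y)\ge(t-|x-y|)^+$ for all $x,y$. On $\Gamma$, each of $p_t(x)$ and $q_t(y)$ is at most $(t-\ell)^+$. Since $\alpha^2\int_0^\infty e^{-\alpha t}(t-\ell)^+\diff t=e^{-\alpha\ell}$, we obtain (a) and (b). We also obtain, on $\Gamma$,
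\begin{equation}\label{eq_G}
G(x,y)=\alpha^2\int_0^\infty e^{-\alpha\tau}\big[p_{\ell+\tau}(x)+q_{\ell+\tau}(y)-\tau\big]\diff\tau.
\end{equation}

Fix $\tau>0$. Define $P(x)=p_{r(x)+\tau}(x)$ on $X_0$ and $Q(y)=q_{s(y)+\tau}(y)$ on $Y_0$, and set both to zero elsewhere. They take values in $[0,\tau]$. Take $\sigma\in(0,\tau)$ and a couple $(x,y)\in\Gamma$ with $\ell>\tau$. Shorten it to
\[
\bar x=x+\sigma v,\qquad\bar y=y-(\tau-\sigma)v.
\]
We claim that $P(\bar x)\le\sigma$ or $Q(\bar y)\le\tau-\sigma$. This is clear unless $\bar x\in X_0$ and $\bar y\in Y_0$. In that case, \eqref{eq_S} gives $\min\{r(\bar x),s(\bar y)\}\le|\bar x-\bar y|=\ell-\tau$. If $r(\bar x)\le\ell-\tau$, using $(x,y)$ in the definition of $p$ yields $P(\bar x)\le\sigma$. The other case is symmetric.

By the claim and Lemmas~\ref{lm_short} and~\ref{lm_shift},
\begin{align*}
m&\le2\tau V+f(P\le\sigma)+g(Q\le\tau-\sigma)+\tau V+2(d-1)I(\tau)\\
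&\le f(P\le\sigma)+g(Q\le\tau-\sigma)+3\eta(\tau).
\end{align*}
Integrating over $\sigma\in(0,\tau)$ gives $\tau m\le\int(\tau-P)f+\int(\tau-Q)g+3\tau\eta(\tau)$. Equivalently,
\[
\int\big[p_{\ell+\tau}(x)+q_{\ell+\tau}(y)-\tau\big]\diff\pi\le3\tau\eta(\tau).
\]
Now $\alpha^2\tau e^{-\alpha\tau}$ is a probability density with mean $2\lambda$. By \eqref{eq_G} and the concavity of $\eta$, we conclude that $\int G\diff\pi\le3\eta(2\lambda)\le6\eta(\lambda)$.
\end{proof}

The true dual variables come from Kantorovich duality (Villani, 2009, Theorem~5.10). There are continuous $u$ on $\supp f$ and $w$ on $\supp g$ such that $u(x)+w(y)\ge K(x,y)$, with equality on $\supp\pi'$. Extend them to $\R^d$ by setting first $u(x)=\max_{y\in\supp g}\{K(x,y)-w(y)\}$ and then $w(y)=\sup_{x\in\R^d}\{K(x,y)-u(x)\}$. This leaves them unchanged on the supports and makes the inequality hold everywhere.

Since $K>0$, we have $\inf u+\inf w\ge0$. After adding opposite constants, $u,w\ge0$. In particular,
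\begin{equation}\label{eq_uw}
0\le u(x),\,w(y)\le K(x,y)\qquad\text{on }\supp\pi'.
\end{equation}

For $\kappa>0$ and $h\in\R^d$, define
\[
X_h=\{x:u(x+h)-\tilde u(x)>\kappa\},\qquad Y_h=\{y:\tilde w(y)-w(y+h)>\kappa\}.
\]
Let $\pi'_h$ be the image of $\pi'$ under $(x,y)\mapsto(x-h,y-h)$.

\begin{lemma}\label{lm_compare}
For every $\kappa>0$ and $h\sim\mathcal N(0,\lambda^2I)$,
\[
\E\big[\pi(x\in X_h,\ y\notin Y_h)+\pi'_h(x\notin X_h,\ y\in Y_h)\big]\le15\eta(\lambda).
\]
\end{lemma}

\begin{proof}
On the support of $\pi_h'$, we have $u(x+h)+w(y+h)=K(x,y)\le\tilde u(x)+\tilde w(y)$. There, $x\in X_h$ implies $y\in Y_h$. The marginals of $\pi'_h$ are $f_h=f(\cdot+h)$ and $g_h=g(\cdot+h)$. Hence
\begin{align*}
g_h(Y_h)-f_h(X_h)&=\pi'_h(x\notin X_h,\ y\in Y_h),\\
g(Y_h)-f(X_h)&=\pi(x\notin X_h,\ y\in Y_h)-\pi(x\in X_h,\ y\notin Y_h).
\end{align*}
Subtracting and using \eqref{eq_BV}, the expectation in the lemma is at most
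\begin{equation}\label{eq_source}
\lambda V+\int\Prob(h\in H_{x,y})\diff\pi(x,y),\qquad H_{x,y}=\{h:x\notin X_h,\ y\in Y_h\}.
\end{equation}

The set $H_{x,y}$ is thin in the direction $v$. Indeed, let $h,h'\in H_{x,y}$ satisfy $h-h'=av$ with $0\le a\le\ell$. Then
\[
e^{\alpha a}K(x,y)=K(x+h,y+h')\le u(x+h)+w(y+h')<\tilde u(x)+\tilde w(y).
\]
Thus $e^{\alpha a}<1+G(x,y)$, and so $a\le\lambda G(x,y)$.

Cut each line parallel to $v$ into the segments $k\ell\le h\cdot v\le(k+1)\ell$, for $k\in\mathbb Z$. Each segment meets $H_{x,y}$ in a set of length at most $\lambda G$. The maxima of the $\mathcal N(0,\lambda^2)$ density over these segments sum to at most $1/\lambda+1/\ell$. Therefore $\Prob(h\in H_{x,y})\le2G(x,y)$ when $\ell\ge\lambda$. Couples with $\ell<\lambda$ have mass at most $2\lambda V$. So \eqref{eq_source} is at most $3\lambda V+12\eta(\lambda)\le15\eta(\lambda)$.
\end{proof}

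\begin{proof}[Proof of part~1]
Fix $t>0$. Let $\kappa=e^{-\alpha t}$ and $h\sim\mathcal N(0,\lambda^2I)$. If $|x-y|\ge3\lambda$, then with probability at least $c$ the vector $h$ is within $\lambda$ of $3\lambda v$. In that event,
\begin{equation}\label{eq_gain}
K(x+h,y)=K(x,y-h)\ge e^2K(x,y).
\end{equation}

Consider $(x,y)\in\supp\pi'$ with $3\lambda\le\ell\le t\le r(x)$. By \eqref{eq_uw} and \eqref{eq_gain}, with probability at least $c$,
\[
u(x+h)\ge K(x+h,y)-w(y)\ge(e^2-1)\kappa>2\kappa.
\]
Lemma~\ref{lm_dual}(b) gives $\tilde u(x)\le\kappa$ and $\tilde w(Tx)\le\kappa$. Hence $x\in X_h$ and $Tx\notin Y_h$. By Lemmas~\ref{lm_compare} and~\ref{lm_short},
\[
\pi'(\ell\le t\le r(x))\le C\eta(\lambda).
\]

Next consider $(x,y)\in\supp\pi'$ with $3\lambda\le s(y)\le t\le\ell$. Apply \eqref{eq_gain} to the stable couple $(Sy,y)$. By Lemma~\ref{lm_dual}, with probability at least $c$,
\[
\tilde w(y-h)\ge K(Sy,y-h)-\tilde u(Sy)\ge(e^2-1)\kappa>2\kappa.
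\]
By \eqref{eq_uw}, $u(x)\le\kappa$ and $w(y)\le\kappa$. Hence $x-h\notin X_h$ and $y-h\in Y_h$. The same two lemmas give
\[
\pi'(s(y)\le t\le\ell)\le C\eta(\lambda).
\]

Exchanging the two sides of the market bounds $\pi'(\ell\le t\le s(y))$ and $\pi'(r(x)\le t\le\ell)$ in the same way. These four bounds prove the first assertion. Integrating them over $t\in(0,R)$ gives $E_\alpha\le CR\eta(\lambda)$.
\end{proof}

\begin{proof}[Proof of part~2]
Let $A_t$ and $B_t$ be the two projections of $\Gamma\cap\{\ell\ge t\}$. They are compact, and by \eqref{eq_S} they are at distance at least $t$ from each other. Fix $\delta>0$, let $h\sim\mathcal N(0,\delta^2I)$, and put
\[
\psi(x)=\Prob\big(x+h\notin A_{r(x)},\ Tx+h\notin B_{r(x)}\big).
\]

\emph{Step 1: $\int\psi f\le\delta V$.} Fix $(x,y)\in\Gamma$ with $\ell>0$. If $x+h\in A_\ell$ and $y+h'\in B_\ell$, then $h-h'$ cannot equal $av$ with $0<a\le\ell$. So the set of $h$ with $x+h\in A_\ell$ and $y+h\in B_\ell$ meets each line parallel to $v$ in a countable set, and is null.

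If $x$ and $x+h$ both lie in $X_0$, then $x+h\in A_{r(x)}$ or $x\in A_{r(x+h)}$. Since $h$ and $-h$ have the same law,
\[
2\int\Prob\big(x+h\in A_{r(x)}\big)f(x)\diff x\ge\E\int\min\{f,f(\cdot+h)\}\ge m-\delta|Df|.
\]
The same holds on the $Y$ side. The claim follows by inclusion and exclusion.

\emph{Step 2: a change of direction makes $\psi$ large.} Let $(x,y')\in\supp\pi'$, with $x\in X_0$ and $y'\in Y_0$, have length $\ell'>0$ and direction $v'$. Let $(x,y)=(x,Tx)$ have length $\ell>0$ and direction $v$. Put
\[
\beta=|v-v'|,\qquad L=\min\{\ell,\ell'\},\qquad\zeta=|\ell'-\ell|+|\ell'-s(y')|,
\]
so that $\int\zeta\diff\pi'=E_\alpha$. If $\beta>0$, then with probability at least $c\beta$,
\begin{equation}\label{eq_wedge}
h\cdot v'\ge\beta\delta,\qquad-h\cdot v\ge\beta\delta,\qquad|h|^2\le(d+16)\delta^2.
\end{equation}
To see this, note that $v'-v$ and $v'+v$ are orthogonal. Require the coordinate of $h/\delta$ along $v'-v$ to lie in $[3,4]$. Require its coordinate along $v'+v$, if this vector is nonzero, to lie in $[-\beta/2,\beta/2]$. Require all remaining coordinates to lie in $[-1,1]$.

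Suppose that $\zeta<\beta\delta/2$ and $L\beta>(d+16)\delta$. On the event \eqref{eq_wedge},
\[
|x+h-y'|\le\ell'-h\cdot v'+\frac{|h|^2}{2\ell'}<\ell'-\zeta,\qquad
|y+h-x|\le\ell+h\cdot v+\frac{|h|^2}{2\ell}<\ell.
\]
By \eqref{eq_S}, every point of $A_\ell$ is at distance at least $\min\{\ell,s(y')\}\ge\ell'-\zeta$ from $y'$. Every point of $B_\ell$ is at distance at least $\ell$ from $x$. So $x+h\notin A_\ell$ and $y+h\notin B_\ell$, which gives $\psi(x)\ge c\beta$. In all cases, therefore,
\[
L\beta\le C\big(R\zeta/\delta+\delta+R\psi(x)\big).
\]

\emph{Step 3.} We have $|y-y'|\le\zeta+L\beta$, and $m\le2RV$ by Lemma~\ref{lm_short}. Integrating against $\pi'$ gives
\[
P_\alpha\le E_\alpha+CR\,(E_\alpha/\delta+\delta V).
\]
Optimize over $\delta$. Since $E_\alpha\le2Rm\le4R^2V$, the first term is at most $2R\sqrt{VE_\alpha}$, and part~2 follows.
\end{proof}

\subsection{Proof of Proposition~\ref{pr_sharp}}

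We repeatedly use the cyclical monotonicity of $\supp\pi_\alpha$: permuting the partners of finitely many of its couples cannot increase the sum of $K$.

\paragraph{Part 1.}
Take the market of Section~\ref{sec_motivation}. In \eqref{eq_example}, for each $t$, the riders and the drivers in couples of length at least $t$ are at distance at least $t$ from each other. So \eqref{eq_example} is the stable matching.

Let $\theta/4$ be the mass that $\pi_\alpha$ places on $[0,2]\times[9,11]$. It places the same mass on $[6,8]\times[3,5]$. Suppose that $\theta>0$. On each of these rectangles $K$ is strictly submodular, so the support is anti-assortative: the largest $x$ is paired with the smallest $y$. Both marginals have density at most $1/4$. The two rectangles therefore contain couples $(x',y')$ and $(x,y)$ of the support, respectively, with
\[
x'\ge\theta,\quad y'\le11-\theta,\qquad x\ge6+\theta,\quad y\le5-\theta.
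\]
Exchanging their partners cannot help the planner, so
\[
2e^{-\alpha(5-2\theta)}\le e^{-\alpha(1+2\theta)}+e^{-7\alpha}.
\]
As $\theta\le2$ and $\alpha\ge1$, this gives $e^{4\alpha(\theta-1)}\le(1+e^{-2})/2<e^{-1/2}$. Hence $\theta\le1-1/(8\alpha)$, which also holds if $\theta=0$.

Thus riders in $[0,1]$ of mass at least $1/(32\alpha)$ are matched into $[3,5]$. Their distance falls from at least $9$ to at most $5$, so $E_\alpha\ge1/(8\alpha)$.

For $d\ge2$, multiply both populations by the uniform distribution on $[0,1]^{d-1}$. Matching equal values of the new coordinates preserves stability. Every optimal matching must equate these coordinates and be optimal in the first one. So the same bound holds.

\paragraph{Part 2.}
Let $\lambda=1/\alpha$, $\phi=\sqrt\lambda$, and $n=\lfloor1/(10\phi)\rfloor$. The market consists of $d$-dimensional balls centered in a coordinate plane, each carrying mass $\lambda$ uniformly. For $k=1,\dots,n$, balls of radius $\phi/100$ are centered at
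\[
x_k=(0,-k\phi),\qquad y_k=\big(4(-1)^k,\ 3+k\phi\big).
\]
Four more balls, of radius $\lambda/100$, are centered at
\[
b_1=(0,4),\quad a_1=(0,6+\lambda/10),\quad b_2=(0,8+\lambda/10),\quad a_2=(0,10+\lambda/5).
\]
The balls $x_k,a_i$ belong to $\mu$, and the balls $y_k,b_i$ belong to $\nu$. Add common mass at the origin to make the totals equal to one. Then $V\le100d\,(2n\phi+4)\le420d$, and $R$ and $1/\Delta$ are bounded. The distance $|x_j-y_k|$ lies in $[5,5.2]$ and grows by at least $3\phi/5$ when $j+k$ grows by one.

We use the following observation. Suppose that all distances between two opposite balls are shorter, by more than $\varepsilon$, than all distances from either of them to the other opposite balls still available to it. Then every $\varepsilon$-stable matching matches the two balls entirely with each other. Otherwise, having equal masses, both would have members matched elsewhere, and these members would block.

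With $\varepsilon=0$, the observation shows that the stable matching pairs $a_1$ with $b_2$, then $x_1$ with $b_1$, then $x_{k+1}$ with $y_k$ for $k=1,\dots,n-1$, and finally $a_2$ with $y_n$.

For large $\alpha$, the planner places no mass on $a_1\times b_2$. If she did, some member of $b_1$ would be matched outside $a_1$, and some member of $a_2$ outside $b_2$, each at distance at least $3.9$. These three couples have total $K$ at most $e^{0.02}e^{-2\alpha}+2e^{-3.9\alpha}$. They can be rematched to include a couple in $a_1\times b_1$ and a couple in $a_2\times b_2$. The total would then be at least $2e^{-0.12}e^{-2\alpha}$, which is larger.

Now apply the observation with $\varepsilon=\lambda\ln2$, which is much smaller than $\phi$. It shows that $\pi_\alpha$ pairs $a_1$ with $b_1$, $a_2$ with $b_2$, and $x_k$ with $y_k$ for every $k$. For $k\ge2$, the partners of each member of $x_k$ in the two matchings are at least $7$ apart. Hence $P_\alpha\ge7(n-1)\lambda\ge c/\sqrt\alpha$.

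\paragraph{Part 3.}
It suffices to treat $d=2$ and then multiply by a cube as in part~1. Let $\delta\le1/4$, $J(\xi)=1+\delta(1-2\xi)$, and $\theta=J/(1+J)$. For $(\xi,\tau)\in[0,1]^2$, match
\[
x=\big(\xi,\,-\tau\theta(\xi)\big)\qquad\text{with}\qquad y=\big(\xi+\delta\xi(1-\xi),\ 1+\tau(1-\theta(\xi))\big).
\]
Both parametrizations have Jacobian $\theta$ in absolute value. So this is a matching of the uniform distributions on two regions of equal area. The quantities $V$, $R$, and $1/\Delta$ are bounded, and each couple has length between $1+\tau$ and $1+\tau+\delta^2/32$.

Take two couples, and put $\tau=\min\{\tau_1,\tau_2\}$ and $z=|\xi_1-\xi_2|$. Since $|\theta'|\le\delta$, the vertical distance between $x_1$ and $y_2$ is at least $1+\tau-\delta z$. Their horizontal distance is at least $z-\delta/4$. Hence
\[
|x_1-y_2|^2\ge(1+\tau)^2-\tfrac92\delta z+z^2\ge(1+\tau)^2-\tfrac{81}{16}\delta^2.
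\]
It follows that the matching is $\varepsilon$-stable with $\varepsilon=6\delta^2$.

The two regions contain $[0,1]\times[-1/3,0]$ and $[0,1]\times[1,4/3]$. Match $(\xi,-p)$ with $(\xi,1+p)$ for $p\le1/3$, and match the remaining agents stably among themselves. Agents at heights $-p$ and $1+q$ are at distance at least $1+2\min\{p,q\}$, so the result is stable. By uniqueness it equals $\pi_\infty$.

For $p\le1/3$, the agent $(\xi,-p)$ thus has stable distance $1+2p$. Her distance in the first matching is $1+p+p/J(\xi)+O(\delta^2)$. The two differ by $p\delta|1-2\xi|/J(\xi)+O(\delta^2)$. For small $\delta$, the average difference is therefore at least a constant multiple of $\delta=\sqrt{\varepsilon/6}$. \qed

\end{document}
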